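\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RF}{\mathfrak F}
\newcommand{\spH}{\mathcal H}
\newcommand{\spE}{\mathcal E}
\newcommand{\MI}{\mathcal I}
\newcommand{\holo}{\mathcal O}
\newcommand{\wS}{\widetilde S}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\lcv}{lcv}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Residue functions via the volume of a simplex]
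{On the residue functions of log-canonical measures via the volume of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25 (primary), 32A27, 14E30 (secondary)}

\begin{abstract}
A theorem of Chan states that the residue function of a holomorphic section
is entire and that its value at the origin is the squared norm of the
section with respect to a log-canonical (lc) measure. This note gives a short
proof. The weighted mass of the section on $\{\abs\psi\le t\}$ is shown to be
the volume of a finite union of $\sigma$-dimensional simplices, suitably
weighted, up to an error $O(t^{\sigma-1})$. All parts of the theorem then
follow from one formula in one real variable. The same mass estimate yields
Chan's non-universal $L^2$ estimate.
\end{abstract}

\maketitle

\section{Introduction and preparation}

\subsection{Background and main results}

The lc-measures were introduced by Chan and Choi \cite{CC} as substitutes for
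the Ohsawa measure (\cite{Ohsawa}, \cite{Demailly}) in the problem of $L^2$
extension from lc centres of higher codimension. In \cite{Chan}, Chan joins
the norms that they define to $L^2$ norms on the ambient space by means of a
holomorphic family, the residue function. This family is now the basis of a
theory of analytic adjoint ideal sheaves (\cite{ChanAdj}, \cite{ChanExt}).

Let $X$ be a compact complex manifold, $(L,e^{-\vphi_L})$ a hermitian line
bundle on $X$ and $\psi<0$ a function on $X$. Both $\vphi_L$ and $\psi$ have
neat analytic singularities, and the multiplier ideal sheaf
$\MI(\vphi_L+m\psi)$ is constant for $m\in[0,1)$. Its jump at $m=1$ takes place
along a subvariety $S$. Fix an integer $\sigma\ge1$, and let $\spH_\sigma$ be
the space of sections of $K_X\otimes L\otimes\MI(\vphi_L)$ with an extra
vanishing along $\lc^\sigma_X(S)$, the union of the lc centres of codimension
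$\sigma$. Section \ref{sec:setup} gives the precise definitions.

\begin{definition}
Fix $\ell>0$ with $\inf_X\abs{\ell\psi}>1$. For $f\in\spH_{\sigma+1}$, consider
the positive measure $\mu_f:=\abs f^2e^{-\vphi_L-\psi}$. The \emph{residue
function} of $f$ is
\[
 \RF_f(\eps):=\eps\int_X
 \frac{d\mu_f}{\abs\psi^\sigma(\log\abs{\ell\psi})^{1+\eps}}
 \qquad(\eps>0),
\]
and the squared norm of $f$ with respect to the \emph{$\sigma$-lc-measure} is
\begin{equation}\label{eq:lcv}
 \int_{\lc^\sigma_X(S)}\abs f^2\,d\lcv^\sigma
 :=\lim_{\eps\to0^+}\eps\int_X\frac{d\mu_f}{\abs\psi^{\sigma+\eps}}\;.
\end{equation}
\end{definition}

The purpose of this note is to reprove the main theorem of \cite{Chan}, namely
\cite[Thm.~1.1.2]{Chan}.

\begin{thm}[see Theorem \ref{thm:entire} and Corollary \ref{cor:zero}]
\label{thm:main}
Let $f\in\spH_{\sigma+1}$.
\begin{enumerate}
\item $\RF_f(\eps)$ is finite for every $\eps>0$.
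\item $\RF_f$ extends to an entire function.
\item The limit \eqref{eq:lcv} exists and equals $\RF_f(0)$. This number is
unchanged when $\ell$ is varied or a bounded function is added to $\psi$,
provided that $\vphi_L+\psi$ is kept fixed and $\sup_X\ell\psi<-1$ still holds.
\end{enumerate}
\end{thm}

In \cite{Chan}, the poles of $\mu_f$ are removed one at a time by integration
by parts, on charts where $\psi$ is monotone in the radial variables. An
induction on $\sigma$ gives a functional equation relating the local residue
functions at $\eps,\eps+1,\dots,\eps+\sigma-1$, with elementary symmetric
polynomials in its coefficients. Charts that miss $\lc_X^\sigma(S)$ need a
second such equation. The continuation is then made strip by strip, and the
value at $0$ is compared with a separate computation of the lc-measure in
\cite{CC}. The later account in \cite[\S2]{ChanSurvey} follows the same route.

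The proof below starts from the observation that both integrals in question
depend only on the increasing function
\[
 V_f(t):=\mu_f\bigl(\{\abs\psi\le t\}\bigr)\;.
\]
In logarithmic coordinates, $\{\abs\psi\le t\}$ is essentially a simplex, and
this gives
\[
 V_f(t)=\frac c\sigma\,t^\sigma+O(t^{\sigma-1})
\]
for some $c\geq 0$. The main term contributes
$c\,(\inf_X\log\abs{\ell\psi})^{-\eps}$ to $\RF_f(\eps)$. The error contributes
$\eps$ times an integral that converges for all complex $\eps$. No induction or
functional equation is needed, and the bounded part of $\psi$ is never
differentiated. Neither is the computation in \cite{CC} needed, since the same
argument evaluates \eqref{eq:lcv}.

The other theorem of \cite{Chan}, the non-universal estimate
\cite[Thm.~1.1.5]{Chan}, follows from the upper bound on $V_f$.

\begin{thm}[see Section \ref{sec:nonuniv}]\label{thm:nonuniv}
Given $(X,\vphi_L,\psi)$, there is a constant $C>0$ with the following
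property. Replace $(\vphi_L,\psi)$ by $(\vphi_L+\tau,\psi-\tau)$ for any
constant $\tau\ge0$, and take any $\ell>0$ such that the new function $\psi$
satisfies $\log\abs{\ell\psi}\ge C$ on $X$. Let $\spE_\sigma$ be the orthogonal
complement of $\spH_\sigma$ in $\spH_{\sigma+1}$ for the resulting squared norm
$f\mapsto\RF_f(1)$. Then
\[
 \RF_F(1)\le\RF_F(0)\qquad\text{for all }F\in\spE_\sigma\;.
\]
\end{thm}

Whether a universal $C$ exists \cite[Conj.~1.1.3]{Chan} is not addressed here.

Mass asymptotics of the above kind are well known in other settings.
Chambert-Loir and Tschinkel \cite[\S1.2]{CLT} obtain the leading term for
height balls from a Mellin transform and a Tauberian theorem. Expansions of
cut-off integrals are studied by Felder and Kazhdan \cite{FK} and by Svensson
\cite{Svensson}. The reduction to simplices by logarithmic coordinates is
standard; see, for example, \cite{BJ}. The Ohsawa measure is itself defined
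through the level sets of $\psi$, and it is identified with the $1$-lc-measure
in \cite[\S2.2]{ChanSurvey}. Finally, continuing an integral by subtracting the
main term of a counting function is the classical use of Abel summation for the
Riemann zeta function. The contribution of this note is to apply these ideas to
the residue function. None of the results just mentioned is used in the proofs.

The rest of this section fixes the setup. Theorem \ref{thm:main} is proved in
Section \ref{sec:properties}, and Theorem \ref{thm:nonuniv} in Section
\ref{sec:estimate}.

\subsection{Notation}

Set $n:=\dim X$, and let $d\lambda$ be the Lebesgue measure in the variables at
hand (the unit mass when there are none). For an $(n,0)$-form
$f=h\,dz_1\wedge\dots\wedge dz_n$, put $\abs f^2:=\abs h^2d\lambda$. For a set
$I$ of indices, write
\[
 z_I:=\prod_{j\in I}z_j\;,\qquad \nu_I:=\prod_{j\in I}\nu_j\;,\qquad
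 Z_I:=\{z_j=0\text{ for all }j\in I\}\;.
\]
Put $s_+:=\max\{s,0\}$, and
\[
 t_0:=\inf_X\abs\psi>0\;,\qquad b:=\log(\ell t_0)>0\;.
\]
Estimates $O(\cdot)$ in $t$ are uniform for $t\ge t_0$.

\subsection{Basic setup}\label{sec:setup}

Of the assumptions in \cite[\S1.3]{Chan}, only the following are needed. In
particular, no K\"ahler or curvature condition is imposed.
\begin{enumerate}
\item[(a)] Locally, each of $\vphi_L$ and $\psi$ is a difference of two
functions of the form $c\log\sum_j\abs{h_j}^2+(\text{smooth})$, with $c\ge0$
and $h_j$ holomorphic.
\item[(b)] $\sup_X\ell\psi<-1$.
\item[(c)] $\MI(\vphi_L+m\psi)=\MI(\vphi_L)$ for all $m\in[0,1)$. Here
$\MI(\vphi)$ is the sheaf of holomorphic germs $h$ with $\abs h^2e^{-\vphi}$
locally integrable.
\end{enumerate}

As in \cite{Chan}, the lc centres are defined on a fixed log-resolution, which
exists by Hironaka's theorem \cite{Hironaka}. This is a modification
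$p\colon Y\to X$ from a compact manifold, together with a divisor $\sum D_i$ on
$Y$ with simple normal crossings (snc), such that
\begin{equation}\label{eq:snc}
 p^*\psi=\sum_j\nu_j\log\abs{z_j}^2+\alpha\;,\qquad
 p^*\vphi_L=\sum_jc_j\log\abs{z_j}^2+\beta
\end{equation}
in local coordinates in which the $D_i$ are coordinate hyperplanes. The
functions $\alpha$ and $\beta$ are smooth, and $\nu_j\ge0$ because $\psi<0$.
Since $p^*\psi$ attains its maximum, (b) is just the pointwise condition
$\abs{\ell\psi}>1$ of \cite{Chan}, read on $Y$. Numbers attached to $D_i$ are
also indexed by its local equation $z_j$, and are taken to be $0$ for the
remaining coordinates.

Let $k_i$ be the least vanishing order of $p^*h$ along $D_i$, as $h$ ranges
over the local sections of $K_X\otimes L\otimes\MI(\vphi_L)$. Set
$a_i:=c_i+\nu_i-k_i$. For an $h$ attaining this least order, (c) says that
$p^*(\abs h^2e^{-\vphi_L-m\psi})$ is locally integrable for $m\in[0,1)$. At a
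general point of $D_i$, this means $c_i+m\nu_i-k_i<1$. Therefore
\begin{equation}\label{eq:ai}
 a_i\le1\;,\qquad\text{and}\qquad a_i=1\ \text{ implies }\ \nu_i>0\;.
\end{equation}
Let $\wS$ be the sum of the $D_i$ with $a_i=1$, and let $\lc^\sigma_Y(\wS)$ be
the set of points lying on at least $\sigma$ of its components. Every
$f\in H^0(X,K_X\otimes L\otimes\MI(\vphi_L))$ can be written locally as
\[
 p^*f=g\,z_1^{k_1}\dotsm z_n^{k_n}\,dz_1\wedge\dots\wedge dz_n
\]
with $g$ holomorphic. Define $\spH_\sigma$ to be the space of those $f$ for
which the functions $g$ vanish on $\lc^\sigma_Y(\wS)$.

\begin{remark}
In the snc situation $p=\mathrm{id}$, in which the computations of \cite{Chan}
take place, one has $\MI(\vphi_L)=\holo(-\sum k_iD_i)$ and
$\MI(\vphi_L+\psi)=\holo(-\sum k_iD_i-\wS)$. Hence $\wS=S$, and $\spH_\sigma$ is
exactly the space
$H^0\bigl(X,K_X\otimes L\otimes\MI(\vphi_L)\cdot\MI_{\lc_X^\sigma(S)}\bigr)$ of
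\cite{Chan}. In general, $\lc_X^\sigma(S)$ is the image of the
codimension-$\sigma$ strata of the divisor on $Y$ along which the pulled-back
family jumps at $m=1$. That divisor contains $\wS$, so the pull-back of any
function in $\MI_{\lc_X^\sigma(S)}$ vanishes on $\lc_Y^\sigma(\wS)$. Thus
$\spH_\sigma$ contains the space just displayed, and Theorem \ref{thm:main}
covers all the sections treated in \cite{Chan}.

The definition of the lc-measure in \cite{Chan} also allows $f$ in
\eqref{eq:lcv} to be changed by a section $f'$ of
$\mathcal C^\infty\otimes K_X\otimes L\otimes\MI(\vphi_L+\psi)$. As $\mu_{f'}$
has finite mass, the triangle inequality shows that the limit is not affected.
\end{remark}

From now on, all integrals are computed on $Y$ and $p^*$ is omitted.

\subsection{Technical preparation}

\subsubsection{Charts}
Cover $Y$ by finitely many unit polydiscs, each lying in a larger concentric
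polydisc on which $L$ is trivial and \eqref{eq:snc} holds. Let
$\{\rho_\gamma\}$ be a smooth partition of unity subordinate to this cover. In
each chart, number the coordinates so that $\wS=\{z_1\dotsm z_r=0\}$, where
$r=0$ is allowed. For $I\subset\{1,\dots,r\}$, put
$I^c:=\{1,\dots,r\}\setminus I$. Then
\begin{equation}\label{eq:local}
 \mu_f=\frac{\abs g^2e^{-\alpha-\beta}}{\abs{z_1\dotsm z_r}^2}\,
 \kappa\,d\lambda\;,\qquad
 \abs\psi=\sum_{j=1}^n\nu_jx_j-\alpha\;,
\end{equation}
where $\kappa:=\prod_{j>r}\abs{z_j}^{-2a_j}$ and $x_j:=-\log\abs{z_j}^2\ge0$.
By \eqref{eq:ai}, $\nu_j>0$ for $j\le r$ and $a_j<1$ for $j>r$. Note that the
map $z_j\mapsto x_j$ sends the measure $\abs{z_j}^{-2}d\lambda$ on the unit
disc to $\pi\,dx_j$ on $[0,\infty)$.

\subsubsection{The layer-cake formula}
Let $\chi$ be a $\mathcal C^1$ function on $[t_0,\infty)$ which decreases to
$0$. Since $\chi(\abs\psi)=\int_{\abs\psi}^\infty(-\chi')\,dt$, Tonelli's
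theorem gives
\begin{equation}\label{eq:cake}
 \int\chi(\abs\psi)\,d\mu_f=\int_{t_0}^\infty-\chi'(t)\,V_f(t)\,dt\;.
\end{equation}

\section{Properties of the residue function}\label{sec:properties}

\subsection{The mass of $\{\abs\psi\le t\}$}

\begin{prop}\label{prop:mass}
For every $f\in\spH_{\sigma+1}$, one has
\begin{equation}\label{eq:mass}
 V_f(t)=\frac{\norm f_\sigma^2}{\sigma}\,t^\sigma+O(t^{\sigma-1})\;,
\end{equation}
where $\norm f_\sigma^2$ is the finite number
\begin{equation}\label{eq:norm}
 \norm f_\sigma^2:=\sum_\gamma\ \sum_{\substack{I\subset\{1,\dots,r\}\\
 \abs I=\sigma}}\frac{\pi^\sigma}{(\sigma-1)!\,\nu_I}
 \int_{Z_I}\rho_\gamma\Bigl\lvert\frac g{z_{I^c}}\Bigr\rvert^2
 e^{-\alpha-\beta}\,\kappa\,d\lambda\;.
\end{equation}
\end{prop}

\begin{proof}
It suffices to treat $\rho_\gamma\mu_f$ on one chart. Let $A$ be a bound for
$\abs\alpha$ there.

\smallskip\noindent\emph{Step 1: partial fractions.}
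The function $g$ vanishes whenever $\sigma+1$ of the variables $z_1,\dots,z_r$
do. So each monomial in its Taylor series misses at most $\sigma$ of them.
Grouping the monomials according to the set $I$ of missing variables gives
$g=\sum_{\abs I\le\sigma}z_{I^c}\,g_I$, with each $g_I$ holomorphic on the
larger polydisc. If $\abs I=\sigma$, then $g=z_{I^c}\,g_I$ on $Z_I$. By
\eqref{eq:local},
\[
 \rho_\gamma\mu_f=\sum_{\abs I,\abs J\le\sigma}
 \frac{F_{IJ}}{z_I\,\overline{z_J}}\,\kappa\,d\lambda\;,\qquad
 F_{IJ}:=\rho_\gamma\,g_I\,\overline{g_J}\,e^{-\alpha-\beta}\;,
\]
and each $F_{IJ}$ is smooth on the closed unit polydisc.

\smallskip\noindent\emph{Step 2: terms with fewer than $\sigma$ poles.}
Fix $a\in[\frac12,1)$ with $a\ge a_j$ for all $j>r$. For
$K\subset\{1,\dots,r\}$, set
\[
 \lambda_K:=\prod_{j\in K}\abs{z_j}^{-2}\prod_{j\notin K}\abs{z_j}^{-2a}\,
 d\lambda\;.
\]
On $\{\abs\psi\le t\}$, one has $0\le x_j\le(t+A)/\nu_j$ for $j\in K$. The
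factors with $j\notin K$ are integrable. Hence
$\lambda_K(\{\abs\psi\le t\})=O(t^{\abs K})$.

In absolute value, the term $(I,J)$ is at most a constant times
$\lambda_{I\cap J}$. It therefore contributes $O(t^{\sigma-1})$ unless $I=J$
and $\abs I=\sigma$. For such a term, write $w:=(z_j)_{j\notin I}$ and
$F_I(w):=F_{II}|_{Z_I}$. As $F_{II}-F_I=O(\sum_{j\in I}\abs{z_j})$, replacing
$F_{II}$ by $F_I$ changes the term by at most a constant times
$\sum_{j\in I}\lambda_{I\setminus\{j\}}$. This again contributes
$O(t^{\sigma-1})$. What remains is to compute the mass of $\{\abs\psi\le t\}$
for the measure $F_I(w)\,\kappa(w)\,\abs{z_I}^{-2}d\lambda$.

\smallskip\noindent\emph{Step 3: the simplex.}
Fix $w$ with non-zero coordinates and put $u:=\sum_{j\notin I}\nu_jx_j\ge0$. By
\eqref{eq:local}, the slice of $\{\abs\psi\le t\}$ over $w$ lies between the
two sets
\[
 \Bigl\{\sum_{j\in I}\nu_jx_j\le s\Bigr\}\;,\qquad
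 s=t-u-A\quad\text{and}\quad s=t+A\;.
\]
Such a set is a simplex in the variables $(x_j)_{j\in I}$, so its mass for
$\abs{z_I}^{-2}d\lambda$ is $\pi^\sigma s_+^\sigma/(\sigma!\,\nu_I)$. For both
values of $s$, one has
$\abs{s_+^\sigma-t^\sigma}\le\sigma(t+A)^{\sigma-1}(u+A)$. The mass of the
slice is thus
\[
 \frac{\pi^\sigma}{\sigma!\,\nu_I}\,t^\sigma
 +O\bigl((1+u)\,t^{\sigma-1}\bigr)
\]
uniformly in $w$. The function $(1+u)\kappa$ is integrable, because $u$ has
only logarithmic poles and $a_j<1$ for $j>r$. Integrating against
$F_I\,\kappa\,d\lambda(w)$, and summing over $I$ and $\gamma$, gives
\eqref{eq:mass}.
\end{proof}

\subsection{$\RF_f$ as an entire function and its value at $0$}

Fix $f\in\spH_{\sigma+1}$ and write $c:=\norm f_\sigma^2$. By Proposition
\ref{prop:mass},
\[
 R(t):=V_f(t)-\frac c\sigma\,(t^\sigma-t_0^\sigma)=O(t^{\sigma-1})\;.
\]
Let $\chi$ be as in \eqref{eq:cake}, with $\chi'(t)\,t^{\sigma-1}$ integrable.
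Tonelli's theorem also gives
$\int_{t_0}^\infty-\chi'\cdot(t^\sigma-t_0^\sigma)\,dt
=\sigma\int_{t_0}^\infty\chi\,t^{\sigma-1}dt$, so \eqref{eq:cake} becomes
\begin{equation}\label{eq:key}
 \int\chi(\abs\psi)\,d\mu_f
 =c\int_{t_0}^\infty\chi(t)\,t^{\sigma-1}dt
 -\int_{t_0}^\infty\chi'(t)\,R(t)\,dt\;.
\end{equation}

\begin{thm}[Theorem \ref{thm:main} (1) and (2)]\label{thm:entire}
For every $\eps>0$, the number $\RF_f(\eps)$ is finite and
\begin{equation}\label{eq:entire}
 \RF_f(\eps)=c\,b^{-\eps}+\eps\int_{t_0}^\infty\frac{R(t)}{t^{\sigma+1}}
 \Bigl(\sigma+\frac{1+\eps}{\log(\ell t)}\Bigr)
 \frac{dt}{(\log(\ell t))^{1+\eps}}\;.
\end{equation}
The right-hand side is an entire function of $\eps$.
\end{thm}

\begin{proof}
Take $\chi(t)=t^{-\sigma}(\log(\ell t))^{-1-\eps}$ in \eqref{eq:key}. The first
integral on the right equals $b^{-\eps}/\eps$, which gives \eqref{eq:entire}.
The integrand in \eqref{eq:entire} is entire in $\eps$. Since
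$\log(\ell t)\ge b>0$, it is $O\bigl(t^{-2}(\log(\ell t))^N\bigr)$ uniformly on
each disc $\abs\eps\le N$. Its integral is therefore entire.
\end{proof}

\begin{cor}[Theorem \ref{thm:main} (3)]\label{cor:zero}
One has
\[
 \RF_f(0)=\norm f_\sigma^2=\int_{\lc_X^\sigma(S)}\abs f^2\,d\lcv^\sigma\;,
\]
and this number is invariant under the changes of $\ell$ and $\psi$ described
in Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
Putting $\eps=0$ in \eqref{eq:entire} gives $\RF_f(0)=c$. Taking
$\chi(t)=t^{-\sigma-\eps}$ in \eqref{eq:key} gives
\[
 \eps\int\frac{d\mu_f}{\abs\psi^{\sigma+\eps}}
 =c\,t_0^{-\eps}+\eps\,(\sigma+\eps)\int_{t_0}^\infty
 \frac{R(t)}{t^{\sigma+1+\eps}}\,dt\;\longrightarrow\;c
 \qquad\text{as }\eps\to0^+\;.
\]
The number $c$ does not involve $\ell$. If $\psi$ is changed by a function
bounded by $B$ while $\mu_f$ is kept fixed, the new mass function lies between
$V_f(t-B)$ and $V_f(t+B)$. It thus satisfies \eqref{eq:mass} with the same
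leading coefficient, and nothing else has been used in this subsection.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:kernel}
Formula \eqref{eq:norm} shows that $\norm\cdot_\sigma^2$ is a semi-positive
hermitian form on $\spH_{\sigma+1}$. It vanishes at $f$ if and only if $g=0$ on
$Z_I\cap\{\rho_\gamma>0\}$ for all $\gamma$ and all $I$ with $\abs I=\sigma$.
Its null space is therefore $\spH_\sigma$.
\end{remark}

\section{$L^2$ estimate for minimal extensions}\label{sec:estimate}

\subsection{The non-universal estimate}\label{sec:nonuniv}

The space $\spE_\sigma$ varies with the normalisation. The estimate is
therefore proved first on a fixed complement of $\spH_\sigma$, and then
transferred to $\spE_\sigma$ by minimality.

\begin{proof}[Proof of Theorem \ref{thm:nonuniv}]
The space $\spH_{\sigma+1}$ is finite-dimensional, as $X$ is compact. Fix a
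complement $W$ of $\spH_\sigma$ in it. By Remark \ref{rem:kernel}, $W$ has a
basis $f_1,\dots,f_N$ which is orthonormal for $\norm\cdot_\sigma$. By
Proposition \ref{prop:mass},
\[
 M:=\sup_{t\ge t_0}\ t^{-\sigma}\sum_{k=1}^NV_{f_k}(t)<\infty\;.
\]
The Cauchy--Schwarz inequality gives $V_f(t)\le M\norm f_\sigma^2\,t^\sigma$
for all $f\in W$ and $t\geq t_0$. Set $C:=\max\{1,(\sigma+1)M\}$.

Now pass to $(\vphi_L+\tau,\psi-\tau)$ and the new $\ell$, and let $V_f$,
$t_0$, $b$ and $\RF_f$ refer to the new data, so that $b\ge C$. The measure
$\mu_f$ and the norm $\norm\cdot_\sigma$ are unchanged. The function $V_f$ can
only decrease, so the bound above persists. For $f\in W$, formula
\eqref{eq:cake} yields
\[
 \RF_f(1)\le M\norm f_\sigma^2\int_{t_0}^\infty
 \Bigl(\sigma+\frac2{\log(\ell t)}\Bigr)\frac{dt}{t\,(\log(\ell t))^2}
 =M\norm f_\sigma^2\Bigl(\frac\sigma b+\frac1{b^2}\Bigr)\le\norm f_\sigma^2\;.
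\]
Given $F\in\spE_\sigma$, choose $f\in W$ with $f-F\in\spH_\sigma$. Since $F$ is
orthogonal to $f-F$, it follows that
\[
 \RF_F(1)\le\RF_f(1)\le\norm f_\sigma^2=\norm F_\sigma^2=\RF_F(0)\;.\qedhere
\]
\end{proof}

\subsection{An explicit example}

Theorem \ref{thm:nonuniv} allows $\ell$ to vary freely and $\psi$ to be
lowered, which includes both operations used in the proof of
\cite[Thm.~3.1.1]{Chan}. The following example shows that one constant $C$
cannot also serve for all upward shifts of $\psi$ with $\ell$ varying. The
constant has to depend on the initial $\psi$, and not on $\vphi_L+\psi$ alone.

\begin{example}
Take $X=\mathbb P^1$, $L=\holo(3)$, $\sigma=1$ and, for $\eta>0$,
\[
 \vphi_L=3\log(1+\abs z^2)+\eta\;,\qquad
 \psi=\log\frac{4\abs z^2}{(1+\abs z^2)^2}-\eta\;.
\]
Then $\vphi_L+\psi$ does not depend on $\eta$, and $\vphi_L+(1+\delta)\psi$ is
plurisubharmonic for $\delta\in[0,\frac12]$. Here $S=\{0,\infty\}$ and
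$\spH_1=0$, so $f=dz$ lies in $\spE_1$. Formula \eqref{eq:norm} gives
$\RF_f(0)=\pi/4$.

In the variable $x=\log\abs z^2$, the measure $\mu_f$ becomes
$\frac{\pi\,dx}{4(1+e^x)}$, and $\abs\psi=\eta+2\log\cosh\frac x2$. The annulus
$\abs x\le2\sqrt\eta$ has mass $\pi\sqrt\eta/2$, and $\abs\psi\le2\eta$ on it.
For any $C>0$, the choice $\ell=e^C/\eta$ gives $\log\abs{\ell\psi}\ge C$,
whereas
\[
 \RF_f(1)\ge\frac{\pi}{4\sqrt\eta\,(C+\log2)^2}\;\longrightarrow\;\infty
 \qquad\text{as }\eta\to0^+\;.
\]
\end{example}

\end{document}
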